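\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{{\cal A}}
\newcommand{\T}{{\cal T}}
\newcommand{\K}{{\cal K}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bv}{{\bf v}}
\begin{document}

\begin{center}
{\LARGE NONTRIVIAL LAGRANGIAN DYNAMICS\\[2mm] ON THE TWO PARAMETER QUANTUM PLANE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf ABSTRACT}
Lukin, Stern and Yakushin formulated particle mechanics on the quantum plane $Q_{q,p}$, but for $pq\ne1$ they found no nontrivial motion compatible with the commutation relations. We show that such motion exists whenever $pq\neq\pm1$. We give a Lagrangian whose equations of motion impose no condition on the initial coordinates and velocities, and we solve them. For generic $q$ and $p$ we determine every consistent law of motion whose accelerations are rational in the coordinates and velocities. These laws form a two parameter family of noncommutative Lotka--Volterra equations. Each follows from an explicit Lagrangian and is Hamiltonian for a true Lie bracket. Polynomial forces, by contrast, make the velocities nilpotent. We also prove that the two known covariant differential calculi on the tangent quantum plane are the only ones. Our Lagrangians give the same dynamics in both.

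\section{Introduction}

The quantum plane $Q_{q,p}$ is the simplest noncommutative space on which one can try to let a particle move. Its coordinates satisfy \cite{man}
\begin{equation}
xy=q\,yx\;.\tag{1.1}
\end{equation}
It carries a differential calculus which is covariant under the quantum group $GL_{q,p}(2)$ \cite{wz}. With the abbreviation $r=pq$, this is
\begin{equation}
\begin{aligned}
x\,dx&=r\,dx\,x\;, & x\,dy&=q\,dy\,x+(r-1)\,dx\,y\;,\\
y\,dx&=p\,dx\,y\;, & y\,dy&=r\,dy\,y\;.
\end{aligned}\tag{1.2}
\end{equation}
Throughout, $q$ and $p$ are nonzero complex numbers with $r\ne\pm1$. We call them {\it generic} if $q^mp^n=1$ holds only for the integers $m=n=0$.

Lukin, Stern and Yakushin \cite{lsy} introduced a commuting time $t$ and put $dx=\dot x\,dt$, $dy=\dot y\,dt$. They arrived at the tangent quantum plane $TQ_{q,p}$, defined by (1.1) and
\begin{equation}
\begin{gathered}
x\dot x=r\,\dot xx\;,\qquad x\dot y=q\,\dot yx+(r-1)\,\dot xy\;,\\
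y\dot x=p\,\dot xy\;,\qquad y\dot y=r\,\dot yy\;,\qquad \dot x\dot y=q\,\dot y\dot x\;.
\end{gathered}\tag{1.3}
\end{equation}
From an ansatz they obtained two differential calculi on $TQ_{q,p}$, and with them a Lagrangian and a Hamiltonian formalism. They left open whether there are more calculi. More seriously, they left open whether the formalism contains any nontrivial dynamical system for $r\ne1$. The obstacle is that (1.3) must hold at all times, which requires, among other things,
\begin{equation}
x\ddot x-r\,\ddot xx=(r-1)\,\dot x^2\;,\qquad
y\ddot y-r\,\ddot yy=(r-1)\,\dot y^2\;.\tag{1.4}
\end{equation}
For the free particle and the oscillator, these become constraints on the initial data.

The closest later work known to us is that of Malik, Mishra and Rajasekaran \cite{mmr}. They regard the plane as a phase space and, following ref.~\cite{av}, admit noncommuting coupling constants. For $r\neq1$ they find solutions $x(t)=e^{\pm\omega t}x(0)$, with $\omega$ a fixed noncommuting constant. As they point out, the initial data must then obey $\dot x(0)=\pm\omega x(0)$, so that the motion is confined to one dimension of the phase space.

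In this article we answer both questions of ref.~\cite{lsy}. We keep its commutation relations and its Euler--Lagrange equations, and we add no noncommuting constants. The results are as follows.

i) For all $q$ and $p$, the Lagrangian
\begin{equation}
L_0=\frac{1}{1+r}\Bigl(\dot y^{-1}\dot x^2+(\dot yy^{-1})^2\Bigr)\tag{1.5}
\end{equation}
defines a motion which preserves (1.1) and (1.3), with no constraint on the initial data. The motion can be given in closed form.

ii) For generic $q$ and $p$, the consistent laws of motion with accelerations rational in $x,y,\dot x,\dot y$ are exactly
\begin{equation}
\dot u=(\alpha+w)\,u\;,\qquad \dot w=w\,(\beta-u)\;,\tag{1.6}
\end{equation}
where $u=\dot xx^{-1}$, $w=\dot yy^{-1}-\dot xx^{-1}$, and $\alpha,\beta$ are arbitrary c-numbers. Polynomial accelerations force the velocities to be nilpotent, whatever constraints are imposed. For nongeneric parameters we find all laws which are Laurent polynomials in $x,y,u,w$.

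iii) Every law (1.6) is the Euler--Lagrange system of an explicit Lagrangian. It is also generated by a conserved Hamiltonian, through a bracket which is antisymmetric and obeys the Jacobi identity.

iv) Exactly two covariant calculi on $TQ_{q,p}$ extend (1.2) compatibly with the time derivative. Results i) and iii) hold for both.

Equations (1.6) are the Lotka--Volterra equations, here for variables with $uw=r\,wu$. The Lagrangian in iii) is an ordered version of the one Volterra found for commuting variables \cite{vol}. Canonical quantizations of the Lotka--Volterra system have been studied before \cite{qlv}. What is new here is that the relations (1.3) force this system on us.

The laws of motion are found in Section 2, without the use of any calculus. In Section 3 we diagonalize the two calculi, leaving the proof of their uniqueness to the Appendix. The Lagrangians and Hamiltonians are treated in Section 4. Section 5 gives the extension to $N$ coordinates and states the limits of our results.

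\section{Laws of Motion on $TQ_{q,p}$}

Let $\A$ be the algebra of polynomials on $TQ_{q,p}$. We first embed it in an algebra with simpler relations. Let $\T$ be the quantum torus whose invertible generators $x,y,u,w$ satisfy
\begin{equation}
\begin{gathered}
xy=q\,yx\;,\qquad xu=r\,ux\;,\qquad xw=wx\;,\\
yu=r\,uy\;,\qquad yw=r\,wy\;,\qquad uw=r\,wu\;.
\end{gathered}\tag{2.1}
\end{equation}
The monomials $M=x^ay^bu^cw^d$, with integer exponents, form a basis of $\T$. Put
\begin{equation}
\theta=u+w\;,\qquad \dot x=ux\;,\qquad \dot y=\theta y\;.\tag{2.2}
\end{equation}
Using $u(ru+w)=r\theta u$, we get
\begin{equation}
x\theta=(ru+w)\,x\;,\qquad z\theta=r\,\theta z\quad{\rm for}\ z=y,\dot x,\dot y\;.\tag{2.3}
\end{equation}
The relations (1.3) follow. The two which are not immediate are
$$
x\dot y=(ru+w)xy=q\,\dot yx+(r-1)\,\dot xy\;,\qquad
\dot x\dot y=r\theta\dot xy=q\,\theta y\dot x=q\,\dot y\dot x\;.
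$$

By (1.1) and (1.3), the products $\dot y^c\dot x^dx^ay^b$ span $\A$. In $\T$, the term of highest degree in $w$ of such a product is a nonzero multiple of $x^{a+d}y^{b+c}u^dw^c$. The products are therefore independent, and $\A\subset\T$. Since $x\dot y-q\,y\dot x=wxy$, the algebra $\T$ arises from $\A$ by inverting this element together with $x$, $y$ and $\dot x$. No new relation is introduced. We write $\K$ for the skew field of fractions of $\T$, and call its elements rational functions on $TQ_{q,p}$.

By a {\it law of motion} we mean a derivation $D$ of $\K$ such that
\begin{equation}
Dx=\dot x\;,\qquad Dy=\dot y\;.\tag{2.4}
\end{equation}
This is the same as a choice of rational functions $\ddot x=D\dot x$, $\ddot y=D\dot y$ for which the time derivatives of (1.1) and (1.3) hold identically. In that case $e^{tD}$ preserves products, as a formal power series in $t$. The trajectory $x(t)=e^{tD}x$, $y(t)=e^{tD}y$ then obeys (1.1), (1.3) and all their derivatives, with unconstrained initial data. We often write $\dot F$ for $DF$.

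One law of motion can be read off from (2.3). It is the commutator
\begin{equation}
D_0F=\frac{1}{1-r}\,[\theta,F]\;,\tag{2.5}
\end{equation}
which satisfies (2.4) and gives
\begin{equation}
D_0\dot x=\theta\dot x\;,\qquad D_0\dot y=\theta\dot y\;,\qquad D_0u=wu=-D_0w\;.\tag{2.6}
\end{equation}
Every other law is $D_0+D'$, where $D'$ is a derivation annihilating $x$ and $y$. Two such derivations are $N_u$ and $N_w$, which multiply $M=x^ay^bu^cw^d$ by $c$ and by $d$, respectively.

Suppose that $q$ and $p$ are generic. From
\begin{equation}
xMx^{-1}=q^br^c\,M\;,\qquad yMy^{-1}=q^{-a}r^{c+d}\,M\;,\tag{2.7}
\end{equation}
different monomials have different pairs of eigenvalues. Let $f\in\K$ commute with $x$ and $y$. The elements $g\in\T$ with $gf\in\T$ form a nonzero subspace which is stable under both conjugations, so this subspace contains a monomial. Monomials are invertible, hence $f\in\T$, and by (2.7) $f$ is a c-number.

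Now apply $D'$ to (2.1). We see that $D'u$ has the same commutation relations with $x$ and $y$ as $u$ has. Thus $u^{-1}D'u$ commutes with $x$ and $y$, and is a c-number $\alpha$. Likewise $w^{-1}D'w$ is a c-number $\beta$. We conclude that {\it for generic $q$ and $p$ the laws of motion are exactly}
\begin{equation}
D=D_0+\alpha N_u+\beta N_w\;.\tag{2.8}
\end{equation}
By (2.6), this is (1.6). The corresponding accelerations are
\begin{equation}
\ddot x=(\theta+\alpha)\,\dot x\;,\qquad
\ddot y=\theta\dot y+(\alpha u+\beta w)\,y\;.\tag{2.9}
\end{equation}

For nongeneric parameters (2.8) is still a law of motion, but there can be others. Those which map $\T$ to itself are found by the standard argument for derivations of a quantum torus \cite{op}. Split $D'$ into parts which are homogeneous in all four generators. Each part is a derivation annihilating $x$ and $y$. It acts on the generators as $z\mapsto k_zMz$, for one monomial $M$ and c-numbers $k_z$. Write $zM=\chi_zMz$. Applying this part to (2.1) gives
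$$
k_z(1-\chi_{z'})=k_{z'}(1-\chi_z)\;.
$$
If $M$ is not central, then $k_z$ is proportional to $1-\chi_z$, so the part is a multiple of $[M,\;\cdot\;]$. It vanishes unless $M$ commutes with $x$ and $y$. If $M$ is central, the part is $M(k_uN_u+k_wN_w)$. Hence {\it for all $q$ and $p$ the laws of motion preserving $\T$ are exactly}
\begin{equation}
D=D_0+[V,\;\cdot\;]+\alpha N_u+\beta N_w\;,\tag{2.10}
\end{equation}
{\it where $V\in\T$ commutes with $x$ and $y$, and $\alpha,\beta\in\T$ are central.} For example, when $q=p$ we may take for $V$ any Laurent polynomial in $x^2w$ and $x^2y^{-2}u$.

It remains to show that the inverses cannot be avoided. If $\ddot x$ is a polynomial, we may set $x=y=0$ in (1.4). This gives $\dot x^2=0$ in the quantum plane generated by $\dot x$ and $\dot y$, which is false. So polynomial accelerations always produce constraints.

For generic parameters we can say more: {\it if a quotient ${\cal B}$ of $\A$ contains elements $\ddot x,\ddot y$ obeying (1.4), then $\dot x$ and $\dot y$ are nilpotent in ${\cal B}$.} An element lying in every prime ideal is nilpotent, so it suffices to show that $\dot x=\dot y=0$ when ${\cal B}$ is prime. In a prime algebra, an element which commutes with all generators up to nonzero factors either vanishes or is not a zero divisor. This applies to $y$, $\dot x$ and $\dot xy$.

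We first show that $\dot y$ is nilpotent. If $y=0$, this is immediate from (1.4). Otherwise conjugation by $y$ is an automorphism of ${\cal B}$, which multiplies $\dot y^c\dot x^dx^ay^b$ by $p^{c+d}q^{c-a}$. The part of $\ddot y$ with eigenvalue $r^2$ is therefore $\dot y^2f(y)$, for some polynomial $f$. The same part of (1.4) reads
$$
\dot y^2h(y)=0\;,\qquad h(y)=1-r\,yf(y)\;.
$$
Multiplying by $\dot y^{k-j}$ on the left and by $\dot y^j$ on the right gives $\dot y^{k+2}h(r^jy)=0$ for $0\le j\le k$. Since $h(0)=1$ and $r$ is not a root of unity, the polynomials $h(r^jy)$ have no common zero when $k$ is large. Hence $\dot y^{k+2}=0$.

Let $n\geq1$ be the least integer with $\dot y^n=0$. By induction from (1.3),
$$
x\dot y^n=q^n\,\dot y^nx+q^{n-1}(r^n-1)\,\dot y^{n-1}\dot xy\;.
$$
So $\dot y^{n-1}\dot xy=0$, and therefore $\dot xy=0$. Then $\dot y$ too commutes with all generators up to factors, and being nilpotent it vanishes. If $\dot x\ne0$, we must have $y=0$, so that ${\cal B}$ is generated by $x$ and $\dot x$. The preceding paragraph, with $x$ in place of $y$, then makes $\dot x$ nilpotent. This is a contradiction, and the proof is complete.

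\section{Differential Calculi on $TQ_{q,p}$}

By a covariant calculus on $TQ_{q,p}$ we mean a bimodule of one forms over $\A$, with a map $\delta$ obeying the Leibniz rule, subject to three conditions.

I) Every one form is uniquely a combination of $\delta x,\delta y,\delta\dot x,\delta\dot y$ with coefficients on the right, and (1.2) holds with $d=\delta$.

II) The time derivative of (1.2) holds, the derivatives of $\delta x,\delta y$ being $\delta\dot x,\delta\dot y$.

III) The commutation relations are preserved by $GL_{q,p}(2)$.

In ref.~\cite{lsy} it was assumed in addition that all terms of a relation contain equally many velocities. The relations between velocities and their variations were chosen there by analogy with (1.2). In the Appendix we make neither assumption, and we show that I)--III) imply
\begin{equation}
\begin{aligned}
\dot x\,\delta x&=\delta x\,\dot x\;, & \dot x\,\delta y&=\delta x\,\dot y+\rho\;,\\
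\dot y\,\delta y&=\delta y\,\dot y\;, & \dot y\,\delta x&=\delta y\,\dot x-p\rho\;,
\end{aligned}\tag{3.1}
\end{equation}
\begin{equation}
\dot x\,\delta\dot x=r\,\delta\dot x\,\dot x\;,\qquad
\dot y\,\delta\dot x=p\,\delta\dot x\,\dot y\;,\qquad
\dot y\,\delta\dot y=r\,\delta\dot y\,\dot y\;.\tag{3.2}
\end{equation}
In terms of $\sigma=\delta x\,\dot y-q\,\delta y\,\dot x$, there are only two possibilities for $\rho$:
\begin{equation}
\mbox{case a):}\quad\rho=-\sigma\;,\qquad\qquad
\mbox{case b):}\quad\rho=-\sigma/r\;.\tag{3.3}
\end{equation}
The five remaining relations are obtained by applying $\delta$ to (1.3). These are cases a) and b) of ref.~\cite{lsy}.

To vary nonpolynomial Lagrangians we need these calculi in diagonal form. Bases of one forms which commute with functions up to automorphisms are known for (1.2) and for other quantum spaces \cite{frame}. We now construct such a basis for $TQ_{q,p}$.

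Put $\epsilon=1$ in case a) and $\epsilon=0$ in case b). Take the free right $\T$-module with basis $\tau,\xi,\nu_1,\nu_2$, and let $M=x^ay^bu^cw^d$ act on the left by
\begin{equation}
M\tau=\tau M\;,\quad M\xi=r^{\epsilon a+b}\,\xi M\;,\quad
M\nu_1=r^{c+d}\,\nu_1M\;,\quad M\nu_2=r^d\,\nu_2M\;.\tag{3.4}
\end{equation}
Each of these rescalings is an automorphism of $\T$, and so also of $\K$. Hence (3.4) defines a bimodule over either algebra. The map
\begin{equation}
\delta F=\frac1{1-r}\,[\,\tau\theta+\xi+\nu_1+\nu_2\,,\,F\,]\tag{3.5}
\end{equation}
obeys the Leibniz rule. Its component along the central form $\tau$ is the law of motion $D_0$. Explicitly,
\begin{equation}
\begin{aligned}
\delta x&=\tau\dot x+\epsilon\,\xi x\;, &
\delta\dot x&=\tau\theta\dot x+(\epsilon\xi+\nu_1)\,\dot x\;,\\
\delta y&=\tau\dot y+\xi y\;, &
\delta\dot y&=\tau\theta\dot y+(\xi+\nu_1)\,\dot y+\nu_2\,wy\;,\\
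\delta u&=\tau\,wu+\nu_1u\;, &
\delta w&=-\tau\,wu+(\nu_1+\nu_2)\,w\;.
\end{aligned}\tag{3.6}
\end{equation}
We shall also use
\begin{equation}
\eta_x=\delta x\,x^{-1}=\tau u+\epsilon\xi\;,\qquad
\eta_y=\delta y\,y^{-1}=\tau\theta+\xi\;.\tag{3.7}
\end{equation}
In both cases (3.7) can be solved for $\tau$ and $\xi$, and then (3.6) for $\nu_1$ and $\nu_2$. So $\delta x,\delta y,\delta\dot x,\delta\dot y$ are again a basis.

To identify (3.5) with the calculi above, we check the relations one component at a time. The $\tau$ components of (1.2) are relations (1.3), and the $\xi$ components follow from (1.1). In (3.1) and in $\sigma$ the $\tau$ components cancel. The $\xi$ components of the two left hand equations of (3.1) follow from $x\dot x=r\dot xx$ and $y\dot y=r\dot yy$. For the other two we compute
$$
\dot x\,\delta y-\delta x\,\dot y=\xi\,(u-\epsilon\theta)\,xy\;,\qquad
\dot y\,\delta x-\delta y\,\dot x=-p\,\xi\,(u-\epsilon\theta)\,xy\;.
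$$
Since $\sigma=\xi\,wxy$ in case a) and $\sigma=-r\,\xi\,uxy$ in case b), this gives (3.1) and (3.3). The $\tau$, $\xi$ and $\nu_1$ components of (3.2) follow from (2.3) and $\dot x\dot y=q\dot y\dot x$. Its only $\nu_2$ component reduces to the identity
\begin{equation}
(u+rw)\,w=r\,w\theta\;.\tag{3.8}
\end{equation}

Thus {\it there are exactly two covariant calculi on $TQ_{q,p}$, and both extend to all rational functions by (3.4) and (3.5).}

\section{Lagrangians and Hamiltonians}

As in ref.~\cite{lsy}, partial derivatives and momenta are defined by moving all variations to the left,
\begin{equation}
\delta L=\delta x\,\frac{\partial L}{\partial x}+\delta y\,\frac{\partial L}{\partial y}
+\delta\dot x\,\pi_x+\delta\dot y\,\pi_y\;,\tag{4.1}
\end{equation}
and the Euler--Lagrange equations are
\begin{equation}
\dot\pi_x=\frac{\partial L}{\partial x}\;,\qquad
\dot\pi_y=\frac{\partial L}{\partial y}\;.\tag{4.2}
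\end{equation}
By (3.7), $\eta_x$ commutes with $u$ and $\eta_y$ commutes with $\theta$. Varying $u=\dot xx^{-1}$ and $\theta=\dot yy^{-1}$ therefore gives
\begin{equation}
\delta u=\delta\dot x\,x^{-1}+\delta x\,D(x^{-1})\;,\qquad
\delta\theta=\delta\dot y\,y^{-1}+\delta y\,D(y^{-1})\;.\tag{4.3}
\end{equation}
Here $D(x^{-1})=-x^{-1}u$ and $D(y^{-1})=-y^{-1}\theta$ do not depend on the law of motion.

\bigskip
\centerline{\bf Example 1}
\medskip

We begin with the rational Lagrangian (1.5). For commuting variables its first term describes a free particle with position $x$ and with $y$ as a clock. The second term fixes the rate of the clock.

From (3.6) we have $\delta\theta=\nu_1\theta+\nu_2w$, so (3.8) gives $\theta\,\delta\theta=r\,\delta\theta\,\theta$. Put $s=\dot y^{-1}\dot x$, so that $\dot y^{-2}\dot x^2=qs^2$. Using (3.2), we find in both cases
$$
\delta(\theta^2)=(1+r)\,\delta\theta\,\theta\;,\qquad
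\delta(\dot y^{-1}\dot x^2)=\frac{1+r}{p}\,\delta\dot x\,s-\frac1p\,\delta\dot y\,s^2\;.
$$
Together with (4.3), this yields
\begin{equation}
\pi_x=\frac sp\;,\quad \pi_y=y^{-1}\theta-\frac{s^2}{p(1+r)}\;,\quad
\frac{\partial L_0}{\partial x}=0\;,\quad
\frac{\partial L_0}{\partial y}=D(y^{-1})\,\theta\;.\tag{4.4}
\end{equation}
The coordinates and momenta determine $s$ and $\theta$, and hence the velocities $\dot y=\theta y$ and $\dot x=\dot ys$. So there are no primary constraints.

The equations (4.2) reduce to $\dot s=\dot\theta=0$, or equivalently to
\begin{equation}
\ddot x=\dot yy^{-1}\dot x\;,\qquad \ddot y=\dot yy^{-1}\dot y\;.\tag{4.5}
\end{equation}
By (2.6) this is the law of motion $D_0$. {\it Hence $L_0$ defines a consistent, unconstrained dynamics for all $q$ and $p$.} Since $D_0^nx=\theta^{n-1}\dot x$ and $D_0^ny=\theta^ny$ for $n\geq1$, the general solution is
\begin{equation}
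x(t)=x+\frac{e^{t\theta}-1}{\theta}\,\dot x\;,\qquad y(t)=e^{t\theta}\,y\;,\tag{4.6}
\end{equation}
where the quantities on the right are taken at $t=0$. The second formula resembles the solutions of ref.~\cite{mmr}. Here, however, the exponent is built from the initial data and does not restrict them.

Using $\dot xs=\dot ys^2=q^{-1}\dot y^{-1}\dot x^2$, we obtain the energy
\begin{equation}
H=\dot x\,\pi_x+\dot y\,\pi_y-L_0=\frac r{1+r}\,\theta^2\;,\tag{4.7}
\end{equation}
which is conserved.

\bigskip
\centerline{\bf Example 2}
\medskip

To obtain the whole family (2.8) we need logarithms, which we introduce algebraically. Choose $\ell$ and $\lambda$ with $e^\ell=q$, $e^\lambda=r$ and $\lambda\ne\ell$, and put
$$
\kappa=\frac{\lambda}{r-1}\;.
$$
Write (2.1) as $zz'=e^{\ell(z,z')}z'z$, where $\ell(z,z')$ is antisymmetric and equals $\ell$, $\lambda$ or $0$ for the factors $q$, $r$ or $1$ displayed there. We adjoin to $\T$ four elements $\ln z$, for $z=x,y,u,w$, with
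\begin{equation}
[\ln z,z']=\ell(z,z')\,z'\;,\qquad [\ln z,\ln z']=\ell(z,z')\;.\tag{4.8}
\end{equation}
Each new element acts as a derivation on the algebra built before it, so no further relations arise. A rescaling $z\mapsto r^nz$ extends to an automorphism by $\ln z\mapsto\ln z+n\lambda$. Thus (3.4) and (3.5) extend as well, and they give
\begin{equation}
\begin{aligned}
\delta\ln x&=\kappa\,\eta_x\;, & \delta\ln u&=\kappa\,(\tau w+\nu_1)\;,\\
\delta\ln y&=\kappa\,\eta_y\;, & \delta\ln w&=\kappa\,(-\tau u+\nu_1+\nu_2)\;.
\end{aligned}\tag{4.9}
\end{equation}

On functions of the coordinates, the time derivative is fixed by the rule $dx=\dot x\,dt$, $dy=\dot y\,dt$. Hence
\begin{equation}
D\ln x=\kappa u\;,\qquad D\ln y=\kappa\theta\;.\tag{4.10}
\end{equation}
In general, the time derivatives of $z$ and $\ln z$ are tied together by the usual rule for differentiating an operator exponential,
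\begin{equation}
(Dz)\,z^{-1}=\int_0^1 d\mu\;e^{\mu\,{\rm ad}\ln z}\,(D\ln z)\;.\tag{4.11}
\end{equation}
The integral is well defined, because every element lies in a finite dimensional space stable under ${\rm ad}\ln z$. Every commutator $D=[G,\;\cdot\;]$ satisfies (4.11), since both sides then equal $G-zGz^{-1}$.

Now consider
\begin{equation}
L=u\ln u+w\,(\ln w+\ln x)
+\frac1\kappa\Bigl(\alpha\ln x+\beta\,(\ln y-\ln x)\Bigr)\;.\tag{4.12}
\end{equation}
From (4.9), (3.4) and (3.6),
\begin{equation}
\begin{aligned}
u\;\delta\ln u&=r\kappa\,(\tau\,wu+\nu_1u)=r\kappa\,\delta u\;,\\
w\;\delta(\ln w+\ln x)&=\kappa\,(\epsilon\xi+r\nu_1+r\nu_2)\,w
=r\kappa\,\delta w+\kappa\,\eta_x\,w\;.
\end{aligned}\tag{4.13}
\end{equation}
The final expressions are the same in cases a) and b). With $P_1=\ln u+r\kappa$ and $P_2=\ln w+\ln x+r\kappa$, we therefore have in both cases
\begin{equation}
\delta L=\delta u\,(P_1-P_2)+\delta\theta\,P_2
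+\eta_x\,(\kappa w+\alpha-\beta)+\eta_y\,\beta\;.\tag{4.14}
\end{equation}
By (4.3), the momenta are $\pi_x=x^{-1}(P_1-P_2)$ and $\pi_y=y^{-1}P_2$. The terms containing $D(x^{-1})$ and $D(y^{-1})$ cancel between the two sides of (4.2), which leaves $\dot P_1=\kappa w+\alpha$ and $\dot P_2=\beta$. In view of (4.10), the Euler--Lagrange equations are thus
\begin{equation}
D\ln u=\alpha+\kappa w\;,\qquad D\ln w=\beta-\kappa u\;.\tag{4.15}
\end{equation}
We insert these in (4.11), and use $[\ln u,w]=\lambda w$ and $[\ln w,u]=-\lambda u$. The result is
$$
\dot u\,u^{-1}=\alpha+w\;,\qquad \dot w\,w^{-1}=\beta-r^{-1}u\;,
$$
which is (1.6).

We still have to see that (4.15) is compatible with the new relations (4.8). This follows from the Hamiltonian form of the equations. Put
$$
C_u=\lambda\ln x+\ell\ln w\;,\qquad C_w=\lambda\,(\ln y-\ln x)-\ell\ln u\;.
$$
By (4.8), $C_u$ commutes with $x,y,w$ and their logarithms, while
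$$
[C_u,u]=\lambda(\lambda-\ell)\,u\;,\qquad [C_u,\ln u]=\lambda(\lambda-\ell)\;.
$$
The same holds for $C_w$ with $u$ and $w$ exchanged. Define
\begin{equation}
\{F,G\}=\frac{[F,G]}{r-1}\;,\qquad
{\cal H}=u+w-\frac{\alpha\,C_u+\beta\,C_w}{\kappa\,(\lambda-\ell)}\;.\tag{4.16}
\end{equation}
Then
\begin{equation}
\dot F=\{F,{\cal H}\}\tag{4.17}
\end{equation}
agrees with (2.8) on $\T$, and with (4.10) and (4.15) on the logarithms. Being a commutator, it preserves every relation of the algebra and satisfies (4.11). {\it So each law (2.8) is both Lagrangian and Hamiltonian. For generic $q$ and $p$ this accounts for all laws of motion on $TQ_{q,p}$.}

The deformed Poisson brackets of ref.~\cite{lsy} depend on the Lagrangian and are not antisymmetric. The bracket (4.16) is the same for all $\alpha$ and $\beta$. It is antisymmetric and obeys the Jacobi and Leibniz identities, so ${\cal H}$ is conserved. The Legendre transform of (4.12) is $uP_1+wP_2-L$. For $\alpha=\beta=0$ it equals $r\kappa{\cal H}$. In general its time derivative is $(r\kappa-1)(\alpha u+\beta w)$, so it must be distinguished from ${\cal H}$.

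\section{Concluding Remarks}

The classification extends to $N\ge2$ coordinates. Let each pair $x_i,x_j$ with $i<j$ obey (1.1) and (1.3), with parameters $q_{ij}$ and $r/q_{ij}$. Introduce a torus with further generators $w_i$, where $w_iw_j=r\,w_jw_i$ for $i<j$, $x_jw_i=r\,w_ix_j$ for $i\le j$, and $x_jw_i=w_ix_j$ for $i>j$. Put $\dot x_j=(w_1+\dots+w_j)\,x_j$. For each pair, the sums $u=w_1+\dots+w_i$ and $w=w_{i+1}+\dots+w_j$ satisfy (2.1). So the tangent space embeds in this torus as in Section 2, and (2.5) with $\theta=\sum_iw_i$ is a law of motion.

If $r$ and the $q_{ij}$ are multiplicatively independent, conjugation by the $x_j$ again separates the monomials. The argument leading to (2.8) then shows that the laws of motion are exactly
\begin{equation}
\dot w_i=\alpha_iw_i+\sum_{j>i}w_jw_i-\sum_{j<i}w_iw_j\;,\tag{5.1}
\end{equation}
with c-numbers $\alpha_i$. This is a Lotka--Volterra system with $N$ species. We have not classified the calculi for $N>2$.

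It was noted in ref.~\cite{lsy} that the Lagrangians considered there are not central. For generic parameters this cannot be remedied within $\K$. We saw in Section 2 that only constants commute with both coordinates.

Finally, we state the limits of our results. Consistency has the meaning given to it in ref.~\cite{lsy}, namely that the trajectory obeys (1.1), (1.3) and their time derivatives. The action is varied before the equations of motion are imposed, and this order is forced. If a law of motion acted on one forms and commuted with $\delta$, then (3.1) and (3.2) would give
$$
[\ddot x,\delta x]=(1-r)\,\delta\dot x\,\dot x\;.
$$
This is impossible, because only the right side has a $\nu_1$ component.

Our trajectories are formal power series in $t$, and we have not studied their realization by operators on a Hilbert space. Our Lagrangians treat $x$ and $y$ differently, and we claim no quantum group invariance for them. For nongeneric parameters we have not decided which of the additional laws (2.10) are Lagrangian.

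\appendix
\section{Appendix}

Here we derive (3.1)--(3.3) from conditions I)--III). The pairs $\bx=(x,y)$, $\bv=(\dot x,\dot y)$, $\delta\bx$ and $\delta\bv$ are doublets of $GL_{q,p}(2)$. For $r\ne-1$, the product of two doublets is the direct sum of a singlet and an irreducible triplet,
$$
\langle{\bf f},{\bf g}\rangle=f_1g_2-q\,f_2g_1\;,\qquad
({\bf f},{\bf g})=(f_1g_1,\;p\,f_1g_2+f_2g_1,\;f_2g_2)\;.
$$
Multiples of the unit matrix belong to $GL_{q,p}(2)$, so III) makes all commutation relations homogeneous and quadratic. By Schur's lemma, a singlet with the variation on the right is then a c-number combination of the four singlets with the variation on the left. The same is true of triplets.

In this notation (1.2) reads
$$
(\bx,\delta\bx)=r\,(\delta\bx,\bx)\;,\qquad
\langle\bx,\delta\bx\rangle=-\langle\delta\bx,\bx\rangle\;.
$$
The first four relations (1.3) are the same with $\bv$ in place of $\delta\bx$. We compare the time derivative of the former with the variation of the latter. The singlet equations coincide, and the triplet equations differ by $(1+r)[(\bv,\delta\bx)-(\delta\bx,\bv)]$. So II) is equivalent to $(\bv,\delta\bx)=(\delta\bx,\bv)$. This is (3.1), where $(1+r)\rho=\langle\bv,\delta\bx\rangle-\langle\delta\bx,\bv\rangle$ is a singlet. The variation of $\langle\bv,\bv\rangle=0$ gives
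\begin{equation}
\langle\bv,\delta\bv\rangle=-\langle\delta\bv,\bv\rangle\;.\tag{A.1}
\end{equation}
The calculus is therefore fixed by eight c-numbers:
\begin{equation}
\begin{aligned}
\rho&=\langle\delta\bx,a_1\bx+a_2\bv\rangle+\langle\delta\bv,a_3\bx+a_4\bv\rangle\;,\\
(\bv,\delta\bv)&=(\delta\bx,b_1\bx+b_2\bv)+(\delta\bv,b_3\bx+b_4\bv)\;.
\end{aligned}\tag{A.2}
\end{equation}
We determine them by moving variations through the relations (1.3). Coefficients are compared in the basis $\dot y^c\dot x^dx^ay^b$ of $\A$.

1) From (1.2) and (3.1),
$$
0=(y\dot y-r\,\dot yy)\,\delta x=-p\,(y\rho-pr\,\rho y)\;.
$$
To evaluate $y\rho$ we need two consequences of II),
$$
y\,\delta\dot x=p\,\delta\dot x\,y+p\,\delta x\,\dot y-\delta y\,\dot x+p\rho\;,\qquad
y\,\delta\dot y=r\,\delta\dot y\,y+(r-1)\,\delta y\,\dot y\;.
$$
The coefficient of $\delta\dot x\,\dot y^2$ in $y\rho-pr\rho y$ is $p\,a_4^2$, so $a_4=0$. The coefficient of $\delta y\,\dot yx$ is then $-q(r-1)a_3$, so $a_3=0$. The coefficient of $\delta x\,y^2$ is then $p(1-r)a_1$, so $a_1=0$. Hence $\rho=a_2\sigma$.

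2) From (3.1) we have $\dot x\sigma=-q\rho\dot x$. Consequently
$$
0=(\dot x\dot y-q\,\dot y\dot x)\,\delta x
=\sigma\dot x+(1+r)\rho\dot x-p\,\dot x\rho
=(1+a_2)(1+ra_2)\,\sigma\dot x\;.
$$
Thus $a_2=-1$ or $a_2=-1/r$, which is (3.3).

3) Condition II) also gives $x\,\delta\dot x=r\,\delta\dot x\,x+(r-1)\,\delta x\,\dot x$. With the first component of the triplet equation in (A.2), we find
\begin{multline*}
0=(x\dot x-r\,\dot xx)\,\delta\dot x\\
=(r-1)\Bigl[(b_4-r)\,\delta x\,\dot x^2+b_3\,\delta x\,\dot xx
-rb_1\,\delta x\,x^2-rb_3\,\delta\dot x\,x^2\Bigr]\;.
\end{multline*}
Hence $b_1=b_3=0$ and $b_4=r$.

4) Put $b_2=(1+r)g$. Then (A.1) and (A.2) give
$$
\dot x\,\delta\dot x=r\,\delta\dot x\,\dot x+(1+r)g\,\delta x\,\dot x\;,\qquad
\dot y\,\delta\dot x=p\,\delta\dot x\,\dot y+g\,(p\,\delta x\,\dot y+\delta y\,\dot x)\;.
$$
Using these and (3.1), we obtain
$$
0=(\dot x\dot y-q\,\dot y\dot x)\,\delta\dot x
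=g\,\bigl[1+2r+(1+r+r^2)\,a_2\bigr]\,\sigma\dot x\;.
$$
The bracket equals $r(1-r)$ in case a) and $r-1/r$ in case b). Neither vanishes, so $g=0$, and (3.2) follows.

Conversely, both sets of relations are of the form (A.1), (A.2) and include (3.1), so they satisfy II) and III). The model of Section 3 shows that they also satisfy I).

\end{document}
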